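\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\dv}{\operatorname{div}_v}

\begin{document}
\allowdisplaybreaks
\title[Complete expansions and generic singularities]{Complete expansions and generic singularities\\ for kinetic Fokker-Planck equations in domains}
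\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the singularities of solutions to linear kinetic Fokker-Planck equations with specular reflection in smooth domains. By a theorem of Ros-Oton and Weidner, solutions are $C^{4,1}_{\rm kin}$ and need not be $C^5_{\rm kin}$. We prove:
\begin{itemize}
\item Every solution has an expansion to all orders at the grazing set, with coefficients that are smooth along this set. Logarithms appear from order six on.
\item On any open set, the exact regularity of a solution is one of $C^{4,1}_{\rm kin}, C^{10,1}_{\rm kin}, C^{16,1}_{\rm kin},\dots, C^\infty$, and all of these occur.
\item In every bounded smooth domain of $\R^n$, $n\ge2$, a generic solution of $\partial_tf+v\cdot\nabla_xf=\Delta_vf$ fails to be $C^5_{\rm kin}$ near every grazing point over the curved part of the boundary, at all positive times.
\end{itemize}
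For the last result we show that the solutions of this equation are analytic in time.
\end{abstract}

\maketitle

\section{Introduction}

A kinetic equation governs the density $f(t,x,v)$ of particles that have position $x\in\Omega\subset\R^n$ and velocity $v\in\R^n$ at time $t$. The basic model with diffusion in velocity is Kolmogorov's equation
\begin{equation}\label{eq:K}
\partial_tf+v\cdot\nabla_xf-\Delta_vf=h\quad\text{in }(0,T)\times\Omega\times\R^n .
\end{equation}
Elastic collisions with the wall lead to the \emph{specular reflection} condition
\begin{equation}\label{eq:SR}
f(t,x,\mathcal R_xv)=f(t,x,v)\quad\text{for }x\in\partial\Omega,\qquad \mathcal R_xv=v-2(v\cdot n_x)n_x,
\end{equation}
where $n_x$ is the outer unit normal. For smooth $h$, solutions are smooth inside $\Omega$ \cite{Kol34,Hor67}. Regularity up to the boundary matters, for instance, in the theory of convergence to equilibrium \cite{DV05}. The obstruction lies on the grazing set
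\[
\gamma_0=\{(t,x,v):x\in\partial\Omega,\ v\cdot n_x=0\}.
\]
In terms of the kinetic H\"older spaces $C^{k,\alpha}_\ell$ (see Subsection \ref{ss:holder}), the following is known.
\begin{itemize}
\item H\"older and Sobolev estimates for \eqref{eq:K}--\eqref{eq:SR} were obtained by mirror extension in \cite{GHJO20,DGY22,Sil22,Zhu22}.
\item Ros-Oton and Weidner \cite{RW25} proved that solutions are $C^\infty$ outside $\gamma_0$ and $C^{4,1}_\ell$ up to $\gamma_0$. At each grazing point of a flat boundary they found an expansion of order $5+\eps$, which contains one non-polynomial term, the Tricomi solution.
\item The same paper gives solutions that are not $C^5_\ell$. For $h\equiv0$ it gives a sufficient condition for this in terms of $D^2_vf$ at a grazing point, and the authors expect such solutions to be generic.
\item For in-flow and diffuse conditions the optimal exponent is $1/2$ \cite{HJV14,Zhu25,KW26a}, and for Maxwell conditions it is smaller \cite{KW26c}. For in-flow data, expansions of order less than $7/2$ are proved in \cite{KW26a} and refined in \cite{KW26b}.
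\end{itemize}
For specular reflection, these results leave open what happens beyond order $5+\eps$, and how common the singularities are:
\[
\begin{array}{c}
\textit{Which singularities can a solution of \eqref{eq:K}--\eqref{eq:SR} have?}\\
\textit{Does a typical solution have them, and can they disappear in time?}
\end{array}
\]
We answer these questions here.

\subsection{Main results}

Throughout, $\Omega$ is a bounded smooth domain, and ``smooth'' means smooth up to $\partial\Omega$. Let $d$ be the distance to $\partial\Omega$ and $\pi$ the nearest point projection. Near $\gamma_0$ we use the coordinates
\begin{equation}\label{eq:coord}
s=(t,\pi(x),D\pi(x)v)\in\gamma_0,\qquad y=d(x),\qquad w=v\cdot\nabla d(x),
\end{equation}
and we put $\rho=(y^2+w^6)^{1/6}$. A function is \emph{homogeneous of degree $k$} if it is multiplied by $r^k$ under $(y,w)\mapsto(r^3y,rw)$. For $k\equiv5\pmod6$ there is a unique function $\cT_k(y,w)$, homogeneous of degree $k$ and smooth on $\{y\ge0\}\setminus\{0\}$, such that
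\[
(w\partial_y-\partial_w^2)\cT_k=w^{k-2},\qquad \cT_k(0,w)=\cT_k(0,-w).
\]
It is not a polynomial (Lemma \ref{lem:poly}). These are multiples of the Tricomi solutions of \cite{RW25}, and we write $\cT=\cT_5$. Finally, for $s=(t,x,v)\in\gamma_0$ let $\kappa(s)=D^2d(x)(v,v)$. Up to sign, this is the second fundamental form of $\partial\Omega$.

Our first result determines all possible degrees of smoothness. No decay in $v$ is assumed.

\begin{theorem}\label{thm1}
Let $h$ be smooth and let $f$ be a weak solution of \eqref{eq:K}--\eqref{eq:SR}. Then $f$ is smooth outside $\gamma_0$, and the following hold.
\begin{itemize}
\item[(i)] Let $\cO\subset(0,T)\times\overline\Omega\times\R^n$ be relatively open. Either $f\in C^\infty(\cO)$, or there is an integer $m\ge0$ such that
\[
f\in C^{6m+4,1}_{\ell,\loc}(\cO)\qquad\text{and}\qquad f\notin C^{6m+5}_\ell(\cO).
\]
\item[(ii)] For every $\Omega$, every $\cO$ that meets $\gamma_0$, and every $m\ge0$, the second case occurs for some $f$ and some $h\in C_c^\infty$.
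\item[(iii)] There is a smooth function $\tau$ on $\gamma_0$ such that, near $\gamma_0$,
\[
f-\tau(s)\cT(y,w)\in C^{5,\alpha}_{\ell,\loc}\qquad\text{for all }\alpha\in(0,1).
\]
This difference is not $C^{5,1}_\ell$ at any point of $\gamma_0$ where $\kappa\tau\ne0$.
\end{itemize}
\end{theorem}

Since $m\ge0$, part (i) contains the local $C^{4,1}_\ell$ regularity of \cite{RW25}. It also shows that a $C^5_\ell$ solution is automatically $C^{10,1}_\ell$, that a $C^{11}_\ell$ solution is $C^{16,1}_\ell$, and so on.

Next, let $h\equiv0$. Each initial datum $\fin\in L^2(\Omega\times\R^n)$ generates a unique solution for $t>0$ (Lemma \ref{lem:wp}). Let $\Sigma\subset\partial\Omega$ be the closure of the set where the second fundamental form is not zero, and let
\[
\gamma_\Sigma=\{(t,x,v)\in\gamma_0:t>0,\ x\in\Sigma\}.
\]
If $n\ge2$, then $\Sigma\neq\emptyset$ because $\Omega$ is bounded. The following theorem confirms the genericity expected in \cite{RW25}, in every domain.

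\begin{theorem}\label{thm2}
Let $n\ge2$ and $h\equiv0$. Every solution is smooth outside $\gamma_\Sigma$. Moreover:
\begin{itemize}
\item[(i)] For all $\fin$ in a dense $G_\delta$ subset of $L^2(\Omega\times\R^n)$, the solution is not $C^5_\ell$ in any neighborhood of any point of $\gamma_\Sigma$.
\item[(ii)] The data $\fin$ for which $f\in C^5_\ell(I\times\overline\Omega\times\R^n)$ on some open interval $\emptyset\ne I\subset(0,\infty)$ form a proper closed subspace of $L^2(\Omega\times\R^n)$.
\end{itemize}
\end{theorem}

Some data have to be excluded: if $\fin$ depends only on $|v|$, then $f$ solves the heat equation in $v$ and is smooth. To reach all positive times in Theorem \ref{thm2}, we must rule out that singularities die out. This follows from our third result.

\begin{theorem}\label{thm3}
Let $h\equiv0$ and $\fin\in L^2(\Omega\times\R^n)$. Then $f$ and $\tau$ are real analytic in $t\in(0,\infty)$, for each fixed $(x,v)$ in their domains. For $\cO=I\times W$, with $I\subset(0,\infty)$ a nonempty open interval, the alternative and the integer $m$ in Theorem \ref{thm1}(i) do not depend on $I$. If $f(t_1,\cdot,\cdot)\equiv0$ for some $t_1>0$, then $\fin=0$.
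\end{theorem}

Smoothness in $t$ was noted in \cite{RW25}. For analytic smoothing in the absence of a boundary, see \cite{MX09}.

\subsection{Expansions for general kinetic Fokker-Planck equations}

Theorem \ref{thm1} comes from an expansion that holds for all equations
\begin{equation}\label{eq:L}
Lf:=\partial_tf+v\cdot\nabla_xf-a^{i,j}\partial_{v_i}\partial_{v_j}f+b\cdot\nabla_vf+cf=h
\end{equation}
with smooth $a,b,c,h$ and symmetric, positive definite $a$. In this case we set $A(s)=a^{i,j}(s)(n_x)_i(n_x)_j$ for $s=(t,x,v)\in\gamma_0$, and we replace $y$ in \eqref{eq:coord} by $y=A(s)d(x)$.

We write $u\in\cA^\beta$ if $u$ is smooth outside $\gamma_0$ and, for all $\alpha,i,j$,
\begin{equation}\label{eq:A}
|\partial_s^\alpha\partial_y^i\partial_w^ju|\le C_{\alpha,i,j}\,\rho^{\beta-3i-j}
\end{equation}
for small $\rho$, locally uniformly in $s$. The word ``polynomial'' will mean polynomial in $(y,w)$ with coefficients that are smooth in $s$.

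\begin{theorem}\label{thm4}
Let $f$ be a weak solution of \eqref{eq:L} and \eqref{eq:SR}. Then $f$ is smooth outside $\gamma_0$, and there are unique functions
\[
f_k=\sum_{j=0}^{\lfloor k/6\rfloor}\phi_{k,j}(s,y,w)\log^j\rho,\qquad k=0,1,2,\dots,
\]
with $\phi_{k,j}$ homogeneous of degree $k$ and smooth for $\rho>0$, such that
\begin{equation}\label{eq:exp}
f-\sum_{k\le N}f_k\in\cA^{N+\frac12}\qquad\text{for every }N.
\end{equation}
Suppose that $f_0,\dots,f_{k-1}$ are polynomials for $s$ in an open set. On this set, $f_k$ is a polynomial if $k\not\equiv5\pmod6$, and otherwise
\begin{equation}\label{eq:first}
f_k=\text{polynomial}+\tau_k(s)\cT_k(y,w),\qquad\tau_k\text{ smooth}.
\end{equation}
In particular, $f_0,\dots,f_4$ are polynomials and \eqref{eq:first} always holds for $k=5$. We put $\tau=\tau_5$.

Let $U$ be a neighborhood of a compact set $K\subset\gamma_0$. For $s\in K$, each derivative of $\phi_{k,j}$ on $\{\rho=1\}$, of $\tau$, and each constant in \eqref{eq:exp}, is bounded by
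\begin{equation}\label{eq:est}
C\big(\|f\|_{L^2(U)}+\|h\|_{C^M(U)}\big),
\end{equation}
with $C$ and $M$ independent of $f$ and $h$.
\end{theorem}

Theorem \ref{thm1} holds for \eqref{eq:L} with the same proof, except for the last sentence of (iii).

Our proofs do not use the estimates of \cite{RW25}. On the other hand, they need smooth data and are local in $v$, so they do not replace the weighted global estimate of \cite{RW25} or its versions for finitely smooth data. We also do not identify the exceptional subspace in Theorem \ref{thm2}(ii).

\subsection{Strategy of the proof}

\subsubsection{The expansion}
In \cite{RW25}, the expansion is obtained one point at a time, by blow-up and a Liouville theorem in the half-space. We first prove that $f$ is smooth in all directions along $\gamma_0$. We use the mirror extension of \cite{GHJO20,DGY22,Sil22}, whose coefficients jump only in the normal variable. The variable $s$ then becomes a parameter, and the equation reads
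\[
L_0f=\text{terms of higher order in }\rho,\qquad L_0:=w\partial_y-\partial_w^2 .
\]
We invert $L_0$ by an explicit kernel and gain one power of $\rho$ at a time. This follows the scheme of Kondrat'ev's theory of corners and edges for elliptic equations \cite{Kon67,Dau88}. The special role of the degrees $6m+5$ for $L_0$, and the use of the generator of dilations, go back to the one-dimensional Liouville theorems of \cite{RW25}.

\subsubsection{Generic singularities}
Curvature adds the term $\kappa\partial_w$ to $L_0$. It turns the regular solution $w^4+12yw$ of $L_0u=0$ into a source that can only be balanced with the help of $\cT$. This produces solutions with $\tau\ne0$ at some small time.

To pass to all times, we use the parameter trick for analyticity \cite{Mas80,Ang90}. A complex change of time alone does not work, since it makes the transport term complex. We combine it with a dilation of $v$, chosen so that both the transport term and \eqref{eq:SR} are preserved. The resulting perturbation is small in a space with a Gaussian weight.

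\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the notation. In Section \ref{sec:tang} we prove smoothness along and outside $\gamma_0$, and Section \ref{sec:model} treats the operator $L_0$. Theorems \ref{thm4} and \ref{thm1} are proved in Section \ref{sec:exp}, and Theorems \ref{thm3} and \ref{thm2} in Section \ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}

We write $z=(t,x,v)$ and $Y=\partial_t+v\cdot\nabla_x$. We fix a smooth cutoff $\chi:\R\to[0,1]$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$.

\subsection{Kinetic distance and H\"older spaces}\label{ss:holder}

We follow \cite{IS21,RW25}. Let
\[
z_0\circ z=(t_0+t,\,x_0+x+tv_0,\,v_0+v),\quad S_rz=(r^2t,r^3x,rv),\quad \|z\|=\max\{|t|^{1/2},|x|^{1/3},|v|\}.
\]
The kinetic distance from $z_0$ to $z_0\circ z$ is comparable to $\|z\|$. The kinetic degree of a polynomial in $z$ is computed with the weights $2,3,1$ for $t,x,v$.

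For $\alpha\in(0,1]$, a function $u$ is $C^{k,\alpha}_\ell$ at $z_0$ if $|u(z_0\circ z)-p(z)|\le C\|z\|^{k+\alpha}$ near $z=0$, for some $p$ of kinetic degree at most $k$. The space $C^{k,\alpha}_{\ell,\loc}$ requires this locally uniformly in $z_0$. The function is $C^k_\ell$ at $z_0$ if the error is $o(\|z\|^k)$, and it is $C^k_\ell$ on a set if this holds at each of its points. Smooth functions belong to all of these spaces.

\subsection{Weak solutions}

A function is \emph{specular} if it satisfies \eqref{eq:SR}. A relatively open set $\cO\subset\R\times\overline\Omega\times\R^n$ is \emph{symmetric} if its part over $\partial\Omega$ is invariant under $v\mapsto\mathcal R_xv$. After changing $b$, we may write $Lf=Yf-\dv(a\nabla_vf)+b\cdot\nabla_vf+cf$.

We call $f$ a \emph{weak solution} in a symmetric set $\cO$ if $f,\nabla_vf\in L^2_\loc(\cO)$ and
\[
\int_\cO-fY\varphi+a\nabla_vf\cdot\nabla_v\varphi+(b\cdot\nabla_vf+cf-h)\varphi=0
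\]
for all specular Lipschitz functions $\varphi$ with compact support in $\cO$. If $f$ is $C^1$ and $D^2_vf$ is continuous up to the boundary, this is equivalent to \eqref{eq:L} and \eqref{eq:SR} holding pointwise.

\subsection{Flattening and reflecting}\label{ss:flat}

Let $\psi$ be a local parametrization of $\partial\Omega$, and put
\[
x=\Psi(\tilde x):=\psi(\tilde x')-\tilde x_n\,n_{\psi(\tilde x')},\qquad v=D\Psi(\tilde x)\tilde v .
\]
Then $\tilde x_n=d(x)$ and $\tilde v_n=w$, while $(t,\tilde x',\tilde v')$ are coordinates for $s$. The map $\mathcal R_x$ becomes $\tilde v_n\mapsto-\tilde v_n$. The field $Y$ becomes $\partial_t+\tilde v\cdot\nabla_{\tilde x}$ plus a drift in $\tilde v$, so the equation keeps the form \eqref{eq:L}. The Jacobian depends only on $\tilde x$, so weak solutions are preserved. For Kolmogorov's operator, $Yw=D^2d(x)(v,v)$ and the level sets of $d$ are orthogonal to $\nabla d$. Hence
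\begin{equation}\label{eq:Kflat}
Y-\Delta_v=w\partial_y-\partial_w^2+D^2d(x)(v,v)\,\partial_w+L^{\rm tan},
\end{equation}
where $L^{\rm tan}$ has smooth coefficients and differentiates only in $s$.

Drop the tildes, and let $z^*=(t,x',-x_n,v',-v_n)$. The \emph{mirror extension} of $f$ is defined by $\bar f(z)=f(z^*)$ for $x_n<0$. Testing with $\varphi(z)+\varphi(z^*)$ shows that $\bar f$ solves an equation of the same divergence form across $\{x_n=0\}$. Its coefficients and source may jump there, but all their derivatives in $t,x',v$ are locally bounded.

\subsection{Functions with singularities on the grazing set}

The class $\cA^\beta$ does not change if $y=A(s)d$ is replaced by $d$. It is contained in $C^M$ if $\beta>3M$. A smooth function minus its Taylor terms of degree at most $N$ in $(y,w)$ lies in $\cA^{N+1}$.

Each $\partial_{v_i}$ is a combination of $\partial_s$, $y\partial_y$ and $\partial_w$ with smooth coefficients. The same is true of $Y-Aw\partial_y$. Therefore
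\begin{equation}\label{eq:orders}
\partial_{v_i}:\cA^\beta\to\cA^{\beta-1},\qquad Y:\cA^\beta\to\cA^{\beta-2},\qquad\partial_{x_i}:\cA^\beta\to\cA^{\beta-3}.
\end{equation}

Let $\HH=\{(y,w):y\ge0\}\setminus\{0\}$ and $E=3y\partial_y+w\partial_w$. The field $E$ preserves specular functions, and $L_0E=(E+2)L_0$. We denote by $\cH_k$ the space of smooth functions of $s$ and $(y,w)\in\HH$ that are annihilated by a power of $E-k$. The condition $(E-k)^{J+1}u=0$ means that $u=\sum_{j\le J}\phi_j\log^j\rho$ with $\phi_j$ homogeneous of degree $k$. Thus $\cH_k\subset\cA^\beta$ for all $\beta<k$.

\begin{lemma}\label{lem:holder}
Let $k\ge0$ be an integer and $k<\beta\le k+1$. Then $\cA^\beta\subset C^{k,\beta-k}_{\ell,\loc}$ near $\gamma_0$.
\end{lemma}

\begin{proof}
Let $u\in\cA^\beta$. We extend $u$ to $y<0$ by a reflection of finite order, $u(s,-y,w)=\sum_jc_ju(s,jy,w)$, so that \eqref{eq:A} persists for derivatives of order at most $k+1$. Let $z_0$ range in a compact set and put $r=\rho(z_0)$. Taylor's formula for the signed distance gives
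\[
|w(z_0\circ z)-w(z_0)|\le C\|z\|,\qquad|d(z_0\circ z)-d(z_0)|\le C\big(\|z\|^2|w(z_0)|+\|z\|^3\big).
\]
Hence $\rho(z_0\circ z)\le C(r+\|z\|)$, and $\rho(z_0\circ z)\ge cr$ if $\|z\|\le cr$. If $r=0$, the claim holds at $z_0$ with $p=0$.

If $r>0$, let $g(z)=u(z_0\circ S_{cr}z)$. The fields $\partial_{v_i},Y,\partial_{x_i}$ commute with left translations, are homogeneous under $S_r$, and span all directions. So \eqref{eq:orders} gives $\|g\|_{C^{k+1}(\{\|z\|\le1\})}\le Cr^\beta$. Let $p$ be the part of kinetic degree at most $k$ of the Taylor polynomial of $g$ at $0$. For $\|z\|\le1$ we have $|g-p|\le Cr^\beta\|z\|^{k+1}$. For $\|z\|\ge1$ we have $|g|\le Cr^\beta\|z\|^\beta$ and $|p|\le Cr^\beta\|z\|^k$. In both cases $|g-p|\le C(r\|z\|)^\beta$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $s_0\in\gamma_0$, and suppose that $u(s_0,\cdot)=\sum_{j\le k}u_j+o(\rho^k)$ with $u_j\in\cH_j$. If $u$ is $C^k_\ell$ at $s_0$, then $u_k$ is a polynomial. If $u$ is $C^{k-1,1}_\ell$ at $s_0$, then $u_k$ contains no logarithm.
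\end{lemma}

\begin{proof}
On the slice $\{s=s_0\}$, the point $z$ is an affine function of $(y,w)$, and its kinetic distance to $s_0$ is at most $C\rho$. So $u(s_0,\cdot)$ equals a polynomial up to $o(\rho^k)$, respectively $O(\rho^k)$. Now compare the coefficients of $r^j\log^lr$ along each curve $r\mapsto(r^3y,rw)$.
\end{proof}

\section{Regularity along and outside the grazing set}\label{sec:tang}

In this section $\Omega=\{x_n>0\}$ locally, and $s=(t,x',v')$. We use the following inequality of H\"ormander \cite{Hor67} (see also \cite{Bou02}). There is $\delta\in(0,1)$ such that, for $u$ supported in a ball $B\subset\R^{1+2n}$,
\begin{equation}\label{eq:hor}
\|u\|_{H^\delta}\le C_B\big(\|u\|_{L^2}+\|\nabla_vu\|_{L^2}+\|Yu\|_{L^2_{t,x}H^{-1}_v}\big).
\end{equation}

\begin{lemma}\label{lem:energy}
Let $B\Subset B'$ be balls, and let $a,b,c$ be bounded and measurable, with $a$ uniformly elliptic. If $u,\nabla_vu\in L^2(B')$ and
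\begin{equation}\label{eq:div}
Yu-\dv(a\nabla_vu)+b\cdot\nabla_vu+cu=G_0+\dv G_1\quad\text{in }B',
\end{equation}
then $\|\nabla_vu\|_{L^2(B)}+\|u\|_{H^\delta(B)}\le C\big(\|u\|_{L^2(B')}+\|G_0\|_{L^2(B')}+\|G_1\|_{L^2(B')}\big)$.
\end{lemma}

\begin{proof}
Test with $\eta^2u$, where $\eta$ is a cutoff. This is justified by mollifying in $(t,x)$, which commutes with $Y$, and it gives the bound for $\nabla_vu$. For a smaller cutoff $\eta$, the equation then bounds $Y(\eta u)$ in $L^2_{t,x}H^{-1}_v$, and \eqref{eq:hor} applies.
\end{proof}

\begin{proposition}\label{prop:tang}
Let $f$ be a weak solution of \eqref{eq:L} and \eqref{eq:SR} in a symmetric set $\cO$. Then
\begin{itemize}
\item[(i)] $\partial_s^\alpha f$ and $\nabla_v\partial_s^\alpha f$ belong to $L^2_\loc(\cO)$ for all $\alpha$;
\item[(ii)] $f\in C^\infty(\cO\setminus\gamma_0)$.
\end{itemize}
Each of the corresponding norms on a compact set $K$ is bounded by $C(\|f\|_{L^2(U)}+\|h\|_{C^M(U)})$, where $U$ is any symmetric neighborhood of $K$. The constant depends on the coefficients only through the ellipticity constant and their $C^M(U)$ norms.
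\end{proposition}

\begin{proof}
We work with the mirror extension, still denoted by $f$, on a ball that shrinks slightly at each step. Write $[u]=\|u\|_{L^2}+\|\nabla_vu\|_{L^2}$. Every step below gives a bound of the stated form.

\textbf{Step 1: derivatives in $(t,x')$.} Let $e$ be a small vector in these directions and $D_eu=u(\cdot+e)-u$. We claim that
\begin{equation}\label{eq:diff}
[D_e^kf]+\|D_e^kf\|_{H^\delta}\le C_k|e|^{k\delta}\qquad\text{for all }k\ge0.
\end{equation}
For $k=0$ this is Lemma \ref{lem:energy}. Assume it for all $j<k$. Then
\[
\|D_e^kf\|_{L^2}\le C|e|^\delta\|D_e^{k-1}f\|_{H^\delta}\le C|e|^{k\delta}.
\]
The operator $D_e$ commutes with $Y$ and $\nabla_v$. By the discrete Leibniz rule, $D_e^kf$ solves \eqref{eq:div} with the coefficients translated by $ke$, and with
\[
\|G_0\|_{L^2}+\|G_1\|_{L^2}\le C|e|^k+C\sum_{j<k}|e|^{k-j}[D_e^jf]\le C|e|^{k\delta}.
\]
Lemma \ref{lem:energy} now gives \eqref{eq:diff}. The same bounds hold after multiplying $f$ by a cutoff. By Plancherel's theorem, $f$ and $\nabla_vf$ therefore have $\sigma$ derivatives in $(t,x')$ in $L^2$, for every $\sigma<k\delta$. Since $k$ is arbitrary, $[\partial_{t,x'}^\alpha f]<\infty$ for all $\alpha$.

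\textbf{Step 2: derivatives in $v'$.} We show that $[u]<\infty$ for $u=\partial_{t,x'}^\alpha\partial_{v'}^{\alpha'}f$, by induction on $|\alpha'|$ and, for fixed $|\alpha'|$, on $|\alpha|$. Write $u=\partial_{v_i}u'$. Then $u\in L^2$, because $[u']<\infty$.

Differentiate the equation. Each commutator term involves a derivative of $f$ with fewer $v'$ derivatives, or with the same $v'$ derivatives and fewer $(t,x')$ derivatives. This includes the terms coming from $[\partial_{v_j},Y]=\partial_{x_j}$, $j<n$. So the difference quotients of $u'$ in $v_i$ solve equations \eqref{eq:div} with $G_0,G_1$ bounded in $L^2$. Lemma \ref{lem:energy} gives $\nabla_vu\in L^2$. This proves (i).

\textbf{Step 3: proof of (ii).} If the ball does not meet $\{x_n=0\}$, Steps 1 and 2 apply with $(t,x)$ and $v$ in place of $(t,x')$ and $v'$. So $f$ is smooth there.

Now let the ball meet $\{x_n=0\}$ but stay away from $\{v_n=0\}$. Dividing the equation by $v_n$ gives
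\begin{equation}\label{eq:xn}
\partial_{x_n}f=\dv(v_n^{-1}a\nabla_vf)+\hat b\cdot\nabla_vf-v_n^{-1}(\partial_t+v'\cdot\nabla_{x'}+c)f+v_n^{-1}h,
\end{equation}
with $\hat b$ smooth in $(t,x',v)$. Suppose that $[\partial^\alpha_{t,x'}\partial_v^{\alpha'}f]<\infty$ for all $\alpha$ and all $|\alpha'|\le l$. Then \eqref{eq:xn} shows that the $x_n$ derivative of each of these functions has the form $G_0+\dv G_1$ with $G_0,G_1\in L^2$. This controls the commutator $[\partial_{v_n},Y]=\partial_{x_n}$, so Step 2 applies to all components of $v$.

On the side $x_n>0$ the coefficients are smooth. Differentiating \eqref{eq:xn} repeatedly, we find that all derivatives of $f$ are in $L^2$ up to $x_n=0$. The Sobolev embedding concludes the proof.
\end{proof}

Next we rescale this result to control $f$ near $\gamma_0$. The exponent below is far from optimal, but any exponent larger than $-2$ is enough to start the expansion.

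\begin{proposition}\label{prop:start}
In the setting of Proposition \ref{prop:tang}, we have $f\in\cA^{-3/2}$, with constants bounded as in \eqref{eq:est}.
\end{proposition}

\begin{proof}
The fields $\partial_t$, $\partial_{x_i}$ and $t\partial_{x_i}+\partial_{v_i}$, $i<n$, span the $s$ directions. They commute with $Y$ and $\nabla_v$, and they preserve specular functions. Let $u=Z_1\cdots Z_lf$, where each $Z_j$ is one of these fields. By Proposition \ref{prop:tang}(i) and the Sobolev embedding in $(s,v_n)$, we have locally $\int\sup_{s,v_n}|u|^2\,dx_n\le C$. Since $|v_n|\le\rho$, it follows that
\begin{equation}\label{eq:decay}
\sup_s\int_{\{\rho\le r\}}|u(s,x_n,v_n)|^2\,dx_n\,dv_n\le Cr .
\end{equation}
For $z_0$ in a compact subset of $\gamma_0$ and small $r$, let $u_r(z)=r^{3/2}u(z_0\circ S_rz)$. This change of variables preserves the half-space, $\gamma_0$ and \eqref{eq:SR}. By \eqref{eq:decay}, $u_r$ is bounded in $L^2$ on compact sets.

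We claim that $u_r$ is bounded in $C^k$ on compact subsets of $\{x_n\ge0\}\setminus\gamma_0$, for all $k$, uniformly in $z_0$ and $r$. We argue by induction on $l$. Outside $\gamma_0$, the function $u_r$ is a smooth specular solution of an equation \eqref{eq:L} with coefficients $a$, $rb$, $r^2c$ evaluated at $z_0\circ S_rz$. These are uniformly smooth and elliptic. The source consists of $r^{7/2}(Z_1\cdots Z_lh)(z_0\circ S_rz)$ and of commutator terms. The latter are uniformly smooth multiples of $v$ derivatives, of order at most two, of functions $u_r'$ formed with fewer than $l$ fields. By induction the source is uniformly smooth, and Proposition \ref{prop:tang}(ii) proves the claim.

Evaluating at the points with $t=0$, $x'=v'=0$ and $\rho=1$ gives $|\partial_{x_n}^i\partial_{v_n}^ju|\le C\rho^{-3/2-3i-j}$.
\end{proof}

\section{The one-dimensional problem}\label{sec:model}

We now study $L_0=w\partial_y-\partial_w^2$, with $s$ as a parameter. We write $p=(y,w)$, and we extend functions on $\HH$ to $\R^2\setminus\{0\}$ by $\bar u(p)=u(-p)$ for $y<0$. The operator $L_0$ commutes with $p\mapsto-p$ and is hypoelliptic \cite{Hor67}. The set $\{\rho\le r\}$ has measure $Cr^4$.

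\subsection{A Liouville theorem and a right inverse}

\begin{lemma}\label{lem:liouville}
Let $u\in\cA^\beta$ be specular, with $\beta>-2$ and $L_0u=0$ near $\gamma_0$. Then $u$ is smooth up to $\gamma_0$. In particular, if $k\ge0$, a specular $u\in\cH_k$ with $L_0u=0$ is a homogeneous polynomial.
\end{lemma}

\begin{proof}
The extension $\bar u$ is continuous across $\{y=0\}$ away from the origin. So $L_0\bar u=0$ in the sense of distributions in a punctured disc. Multiplying a test function by $1-\chi(\rho/\eps)$ produces an error $O(\eps^{\beta+2})$, so the equation holds in the full disc. By hypoellipticity, $\bar u$ is smooth in $p$, with derivatives locally bounded by its $L^1$ norm. The same applies to each $\partial_s^\alpha u$, which gives the first claim. A smooth element of $\cH_k$ equals its Taylor term of degree $k$, which gives the second.
\end{proof}

To invert $L_0$ we use Kolmogorov's fundamental solution \cite{Kol34}. For $q=(y',w')$, let
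\[
K_t(p,q)=\frac{\sqrt3}{2\pi t^2}\exp\Big(-\frac{(w-w')^2}{4t}-\frac{3\big(y-y'-\frac t2(w+w')\big)^2}{t^3}\Big),\qquad G(p,q)=\int_0^\infty K_t(p,q)\,dt .
\]
Then $G$ is a fundamental solution of $L_0$. It is homogeneous of degree $-2$ in $(p,q)$ jointly, and $G(-p,-q)=G(p,q)$. On compact sets off the diagonal, the exponent is at most $-c/t$ for small $t$, so $G$ is smooth there.

For $t\le1$, the $L^1(dq)$ norms of $K_t$ and $\partial_wK_t$ are at most $Ct^{-1/2}$. For $t\ge1$, both functions are $O(t^{-2})$. Hence $G(p,\cdot)$ and $\partial_wG(p,\cdot)$ are locally integrable, locally uniformly in $p$.

Let $G_i(p,q)$ be the Taylor term of degree $i$ of $G(\cdot,q)$ at $p=0$. Then $L_0G_i(\cdot,q)=0$. By homogeneity, $|G_i(p,q)|\le C\rho(p)^i\rho(q)^{-2-i}$, and for $k\ge-1$,
\begin{equation}\label{eq:taylor}
\Big|G(p,q)-\sum_{0\le i\le k}G_i(p,q)\Big|\le C\rho(p)^{k+1}\rho(q)^{-k-3}\qquad\text{if }\rho(q)\ge2\rho(p).
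\end{equation}
For a non-integer $\beta>-1$ we define
\[
\cG_\beta g(p)=\int_{\R^2}\Big(G(p,q)-\sum_{0\le i<\beta}G_i(p,q)\Big)\bar g(q)\,dq .
\]
We say that $u\in\cA^\beta$ \emph{globally} if \eqref{eq:A} holds on all of $\HH$.

\begin{lemma}\label{lem:inverse}
Let $g\in\cA^{\beta-2}$ globally. Then $u=\cG_\beta g$ is specular, $L_0u=g$, and $u\in\cA^\beta$ globally. Moreover, $E\cG_\beta g=\cG_\beta(E+2)g$.
\end{lemma}

\begin{proof}
Let $k<\beta<k+1$ and $\rho(p)\asymp1$. Near $q=0$, the terms of the integrand are bounded by $C\rho(q)^{\beta-2}$ and by $C\rho(q)^{\beta-i-4}$ with $i<\beta$. Near infinity, \eqref{eq:taylor} bounds the integrand by $C\rho(q)^{\beta-k-5}$. All these functions are integrable in the respective regions. So $u$ is bounded on $\{\rho\asymp1\}$, and in the same way so is $\partial_wu$. Also, $u$ is even and solves $L_0u=\bar g$ in $\R^2\setminus\{0\}$ in the sense of distributions.

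Thus $u$ is a time-independent weak solution of \eqref{eq:K}--\eqref{eq:SR} with $n=1$, outside the grazing set. By Proposition \ref{prop:tang}(ii), it is smooth and specular on $\HH$, with bounds on $\{\rho=1\}$. With $\sigma_r(y,w)=(r^3y,rw)$ we have
\[
(\cG_\beta g)\circ\sigma_r=r^2\,\cG_\beta(g\circ\sigma_r).
\]
This identity and the fact that $\partial_s$ commutes with $\cG_\beta$ give \eqref{eq:A} on all of $\HH$. Differentiating the identity at $r=1$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $k\ge0$ and $g\in\cH_{k-2}$. Then there is a specular $u\in\cH_k$ with $L_0u=g$. It depends linearly and boundedly on $g$, and $u(s,\cdot)$ depends only on $g(s,\cdot)$.
\end{lemma}

\begin{proof}
Write $\chi=\chi(\rho)$. Then $\chi g\in\cA^{k-5/2}$ and $(1-\chi)g\in\cA^{k-3/2}$ globally. So
\[
u=\cG_{k-1/2}(\chi g)+\cG_{k+1/2}\big((1-\chi)g\big)
\]
is specular and solves $L_0u=g$. Let $(E-k+2)^{J+1}g=0$. The function $g'=(E-k+2)^{J+1}(\chi g)$ is supported in $\{1\le\rho\le2\}$, and
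\[
(E-k)^{J+1}u=\cG_{k-1/2}\,g'-\cG_{k+1/2}\,g'=\int G_k(\cdot,q)\,\overline{g'}(q)\,dq .
\]
This is a homogeneous polynomial of degree $k$. Hence $(E-k)^{J+2}u=0$.
\end{proof}

\subsection{Polynomial right-hand sides}

Let $P_k$ be the space of homogeneous polynomials of degree $k$ in $(y,w)$, with $P_k=\{0\}$ for $k<0$. For $k\ge0$ its dimension is $\lfloor k/3\rfloor+1$. The next lemma is a form of the classification of homogeneous solutions in \cite{RW25}. We give a short proof that needs no special functions.

\begin{lemma}\label{lem:poly}
Let $k\ge0$ and $g\in P_{k-2}$, and let $u\in\cH_k$ be a specular solution of $L_0u=g$.
\begin{itemize}
\item[(i)] If $k\not\equiv5\pmod6$, then $u\in P_k$.
\item[(ii)] If $k\equiv5\pmod6$, then $\cT_k$ exists, is unique, and is not a polynomial. Moreover, $u=P+\tau\cT_k$, where $P\in P_k$ and $\tau\in\R$ are linear functions of $g$.
\item[(iii)] If $k=5$ and $g=c_1w^3+c_2y$, then $\tau=c_1+c_2/2$.
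\end{itemize}
\end{lemma}

\begin{proof}
We have $L_0(y^iw^j)=iy^{i-1}w^{j+1}-j(j-1)y^iw^{j-2}$. Induction on the power of $y$ shows that $L_0:P_k\to P_{k-2}$ is onto. Looking at the lowest power of $y$ shows that $L_0$ is injective on $yP_{k-3}$.

If $k$ is even, all elements of $P_k$ are specular. If $k$ is odd, the specular ones form the space $yP_{k-3}$, of dimension $\lfloor k/3\rfloor$, whereas $\dim P_{k-2}=\lfloor(k+1)/3\rfloor$. These numbers agree unless $k\equiv2\pmod3$. So for $k\not\equiv5\pmod6$ there is a specular polynomial solution, and (i) follows from Lemma \ref{lem:liouville}.

Let $k\equiv5\pmod6$. Then $\dim P_k=\dim P_{k-2}$, so $L_0:P_k\to P_{k-2}$ is bijective. Since $P_k=yP_{k-3}\oplus\R w^k$, we obtain
\begin{equation}\label{eq:split}
P_{k-2}=L_0(yP_{k-3})\oplus\R w^{k-2}.
\end{equation}
By Lemma \ref{lem:liouville}, $L_0$ is injective on the specular elements of $\cH_k$. By Lemma \ref{lem:solve}, there is therefore exactly one specular $\cT_k\in\cH_k$ with $L_0\cT_k=w^{k-2}$. It is homogeneous, since $(E-k)\cT_k$ is specular and annihilated by $L_0$. By \eqref{eq:split}, it is not a polynomial and (ii) holds. Finally, (iii) follows from $L_0(yw^2)=w^3-2y$.
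\end{proof}

The following lemma is the source of the logarithm at order six.

\begin{lemma}\label{lem:log}
No specular solution $u\in\cH_6$ of $L_0u=\partial_w\cT$ is homogeneous.
\end{lemma}

\begin{proof}
Suppose that $u$ is homogeneous. Since $L_0(w\cT)=w^4-2\partial_w\cT$, the function
\[
V=2u+w\cT+\tfrac1{30}w^6
\]
solves $L_0V=0$ in $\HH$ and is homogeneous of degree $6$. So does $Q=w^6+30yw^3+90y^2$. The functions $V(1,\xi)$ and $Q(1,\xi)$ solve
\[
\phi''+\tfrac13\xi^2\phi'-2\xi\phi=0,
\]
so their Wronskian equals $Ce^{-\xi^3/9}$. It grows at most polynomially as $\xi\to-\infty$, so $C=0$. Hence $V$ is a multiple of $Q$, and $V(0,w)$ is even. It follows that $w\cT(0,w)$ is even. As $\cT(0,w)$ is even too, we get $\cT(0,\cdot)\equiv0$.

The equation for $\cT$ now gives $\partial_y\cT(0,w)=w^2$. So $\partial_y\cT$ is specular, homogeneous of degree $2$, and annihilated by $L_0$. By Lemma \ref{lem:liouville} it equals $w^2$. This is absurd, because $L_0w^2=-2$.
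\end{proof}

\section{Expansion at the grazing set}\label{sec:exp}

Expand the coefficients of $\tilde L:=A^{-1}L$ and the function $\tilde h:=A^{-1}h$ in Taylor series in $(y,w)$, and collect the terms of equal degree:
\[
\tilde L\sim L_0+L_1+L_2+\cdots,\qquad\tilde h\sim h_0+h_1+\cdots .
\]
Here $h_k$ is a homogeneous polynomial of degree $k$, and we put $h_k=0$ for $k<0$. The differential operator $L_l$ has polynomial coefficients and is homogeneous of degree $l-2$, that is, $EL_l=L_l(E+l-2)$.

By the remarks preceding \eqref{eq:orders}, the leading term is indeed $L_0=w\partial_y-\partial_w^2$. Indeed, $Y$ contributes $Aw\partial_y$ in degree $-2$, and the diffusion contributes $-A\partial_w^2$. Moreover,
\begin{equation}\label{eq:rest}
\tilde L-\sum_{l\le M}L_l:\cA^\beta\to\cA^{\beta+M-1}.
\end{equation}
For Kolmogorov's operator, \eqref{eq:Kflat} shows that $L_1=\kappa(s)\partial_w$. The terms of the expansion will satisfy the recursion
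\begin{equation}\label{eq:rec}
L_0f_k=g_k:=h_{k-2}-\sum_{l=1}^kL_lf_{k-l}\in\cH_{k-2}.
\end{equation}

\subsection{Proof of the expansion}

\begin{proof}[Proof of Theorem \ref{thm4}]
Smoothness outside $\gamma_0$ is Proposition \ref{prop:tang}(ii). The terms $f_k$ are unique, because the functions $r^k\log^jr$ form an asymptotic scale. So it suffices to work in a small neighborhood of a point of $\gamma_0$.

\textbf{Step 1: construction of the terms.} We show by induction on $N\ge-1$ that there are specular $f_k\in\cH_k$, $0\le k<N$, which satisfy \eqref{eq:rec} and
\[
R_N:=f-\sum_{0\le k<N}f_k\in\cA^{N-1/2}.
\]
For $N=-1$ this is Proposition \ref{prop:start}. Assume it for some $N$, and write
\[
L_0R_N=\Big(\tilde h-\tilde L\sum_{0\le k<N}f_k\Big)-(\tilde L-L_0)R_N .
\]
In the first bracket, the terms of degree less than $N-2$ cancel by \eqref{eq:rec}, and the term of degree $N-2$ is $g_N$. The rest of the bracket lies in $\cA^{N-3/2}$. By \eqref{eq:rest}, so does the last term. Thus $L_0R_N-g_N\in\cA^{N-3/2}$.

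Let $u\in\cH_N$ be the specular solution of $L_0u=g_N$ from Lemma \ref{lem:solve}. For $N=-1$ we have $g_N=0$ and take $u=0$. With $r_0>0$ small, put
\[
R=\cG_{N+1/2}\big(\chi(\rho/r_0)\,L_0(R_N-u)\big)\in\cA^{N+1/2},\qquad W=R_N-u-R .
\]
Then $W\in\cA^{N-1/2}$ is specular, and $L_0W=0$ near $\gamma_0$. By Lemma \ref{lem:liouville}, $W$ is smooth. Its Taylor terms of degree less than $N$ vanish, so $W-W_N\in\cA^{N+1}$, where $W_N$ is its Taylor term of degree $N$ (and $W_{-1}=0$). The polynomial $W_N$ is specular and satisfies $L_0W_N=0$. Hence $f_N=u+W_N$ solves \eqref{eq:rec}, and
\[
R_N-f_N=R+(W-W_N)\in\cA^{N+1/2}.
\]
This completes the induction and proves \eqref{eq:exp}. Each operation used is linear, and bounds each seminorm of its output by finitely many seminorms of its input. Together with Proposition \ref{prop:start}, this gives \eqref{eq:est}.

\textbf{Step 2: the first singular term.} If $f_0,\dots,f_{k-1}$ are polynomials for $s$ in an open set, then so is $g_k$. The assertions about $f_k$, including the smoothness of $\tau_k$, follow from Lemma \ref{lem:poly}.

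\textbf{Step 3: the powers of the logarithm.} Let $J=\lfloor k/6\rfloor$. We show by induction on $k$ that $(E-k)^Jf_k$ is a homogeneous polynomial, plus a multiple of $\cT_k$ if $k\equiv5\pmod6$. This implies $(E-k)^{J+1}f_k=0$, which is the desired bound. Applying $(E-k+2)^J$ to \eqref{eq:rec} gives
\[
L_0(E-k)^Jf_k=(E-k+2)^Jh_{k-2}-\sum_{j=0}^{k-1}L_{k-j}(E-j)^Jf_j .
\]
By induction, the terms with $j<6J$ vanish. The remaining ones have $6J\le j\le6J+4$, so they are polynomials. The claim now follows from Lemma \ref{lem:poly}.
\end{proof}

\begin{remark}
The coefficient $\tau$ can be read off from the polynomial part of $f$. If $g_5=c_1(s)w^3+c_2(s)y$ in \eqref{eq:rec}, then $\tau=c_1+c_2/2$ by Lemma \ref{lem:poly}(iii).
\end{remark}

\subsection{The possible degrees of smoothness}

We first show that the leading term of the expansion can be prescribed.

\begin{lemma}\label{lem:borel}
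Let $k_0\ge4$. Let $F_{k_0}\in\cH_{k_0}$ be specular and compactly supported in $s$, and assume that $L_0F_{k_0}$ is a polynomial. Then there is a compactly supported weak solution $F$ of $LF=h$, with $h\in C_c^\infty$, whose expansion begins with $F_{k_0}$. If $L_0F_{k_0}=0$, then $h$ vanishes to infinite order on $\gamma_0$.
\end{lemma}

\begin{proof}
Put $F_k=0$ for $k<k_0$. For $k>k_0$, use Lemma \ref{lem:solve} to define a specular $F_k\in\cH_k$ with $L_0F_k=-\sum_{l\ge1}L_lF_{k-l}$. The supports in $s$ do not increase. Let
\[
F=\sum_k\chi(\rho/\eps_k)F_k .
\]
Since $F_k\in\cA^{k-1/2}$, we can let $\eps_k\to0$ so fast that the first $k$ seminorms of the $k$-th summand in $\cA^{k-1}$ are at most $2^{-k}$. Then $F$ is specular and has the expansion $\sum F_k$. By \eqref{eq:rest}, $\tilde LF-L_0F_{k_0}$ lies in every $\cA^\beta$, so it is smooth and vanishes to infinite order on $\gamma_0$. Finally, $F\in\cA^{7/2}$, so $F$ is $C^1$ and $D^2_vF$ is continuous. Thus $F$ is a weak solution.
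\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Suppose first that all $f_k$ are polynomials for $s\in\cO\cap\gamma_0$. Then, near this set, $f$ is the sum of a smooth function and an element of $\cA^N$, for every $N$. So $f\in C^\infty(\cO)$.

Otherwise, let $k$ be the first index for which $f_k$ is not a polynomial on $\cO\cap\gamma_0$. By Theorem \ref{thm4}, $k=6m+5$ and \eqref{eq:first} holds with $\tau_k\not\equiv0$. Since $\tau_k\cT_k\in\cA^k$, the function $f$ is the sum of a smooth function and an element of $\cA^k$. Lemma \ref{lem:holder} gives $f\in C^{k-1,1}_{\ell,\loc}(\cO)$. By Lemma \ref{lem:slice}, $f$ is not $C^k_\ell$ at any point where $\tau_k\ne0$.

(ii) Apply Lemma \ref{lem:borel} to $F_{6m+5}=\eta(s)\cT_{6m+5}$, where $0\not\equiv\eta\in C_c^\infty(\cO\cap\gamma_0)$.

(iii) Up to a polynomial, $f-\tau\cT$ equals $f_6$ plus an element of $\cA^{13/2}$. This sum lies in $\cA^{5+\alpha}$ for all $\alpha<1$, and Lemma \ref{lem:holder} gives the first claim. For the second, \eqref{eq:rec} and $L_1=\kappa\partial_w$ give
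\[
L_0f_6=\text{polynomial}-\kappa\tau\,\partial_w\cT .
\]
The polynomial is $L_0$ of a specular element of $P_6$. So, by Lemma \ref{lem:log}, $f_6$ contains a logarithm wherever $\kappa\tau\ne0$. Lemma \ref{lem:slice} concludes the proof.
\end{proof}

\section{Generic singularities}\label{sec:generic}

From now on $L=Y-\Delta_v$. Note that, by Theorem \ref{thm4}, a weak solution with smooth source is $C^1$ and has continuous $D_v^2f$ up to the boundary.

\subsection{The initial value problem}

Let $D=(0,T)\times\Omega\times\R^n$. We say that $u$ solves $Lu=g$ with datum $\fin$ if
\[
\mathcal B(u,\varphi):=\int_D-uY\varphi+\nabla_vu\cdot\nabla_v\varphi=\langle g,\varphi\rangle+\int_{\Omega\times\R^n}\fin\,\varphi(0,\cdot)
\]
for all specular Lipschitz $\varphi$ with compact support in $[0,T)\times\overline\Omega\times\R^n$. Let
\[
\langle v\rangle^2=1+|v|^2,\qquad\mu=\frac1{64T^2},\qquad\omega=e^{-\mu(T+t)\langle v\rangle^2}.
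\]
Let $X$ be the Hilbert space with norm $\|u\|_X^2=\int_D\omega^2(\langle v\rangle^2|u|^2+|\nabla_vu|^2)$. Let $X^*$ be the space of sources $g=G_0+\dv G_1$ with $\omega\langle v\rangle^{-1}G_0$ and $\omega G_1$ in $L^2(D)$, with the natural norm. Then $|\langle g,\omega^2\varphi\rangle|\le C\|g\|_{X^*}\|\varphi\|_X$.

Well-posedness without weights is known, see for instance \cite{DGY22,Zhu22}. We need a weighted version, and we prove both by the method of J.-L. Lions \cite{Lio61}.

\begin{lemma}\label{lem:wp}
For given $g$ and $\fin$ there is at most one solution in $X$. Moreover:
\begin{itemize}
\item[(i)] For $g\in X^*$ and $\fin=0$ there is a solution $\cS g\in X$, and $\cS:X^*\to X$ is bounded.
\item[(ii)] For $g\in L^2(D)$ and $\fin\in L^2(\Omega\times\R^n)$ there is a solution $u$ with
\[
\|u\|_{L^2(D)}+\|\nabla_vu\|_{L^2(D)}\le C_T(\|g\|_{L^2}+\|\fin\|_{L^2}).
\]
In particular, $u\in X$.
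\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a test function. The integral of $\omega^2\varphi^2\,v\cdot n_x$ over the boundary vanishes, since $\omega\varphi$ is specular. Hence
\[
\mathcal B(\varphi,\omega^2\varphi)=\frac12\int_{\{t=0\}}\omega^2\varphi^2+\int_D\omega^2\Big(|\nabla_v\varphi|^2+\mu\langle v\rangle^2\varphi^2-4\mu(T+t)\,\varphi\,v\cdot\nabla_v\varphi\Big).
\]
The last term in the bracket is at most $\frac12|\nabla_v\varphi|^2+32\mu^2T^2|v|^2\varphi^2$ in absolute value, and $32\mu^2T^2=\mu/2$. Therefore
\begin{equation}\label{eq:coercive}
\mathcal B(\varphi,\omega^2\varphi)\ge\frac12\int_{\{t=0\}}\omega^2\varphi^2+\frac12\int_D\omega^2\big(|\nabla_v\varphi|^2+\mu\langle v\rangle^2\varphi^2\big).
\end{equation}
For each $\varphi$, write $\mathcal B(\cdot,\omega^2\varphi)=(\cdot,\Lambda\varphi)_X$. By \eqref{eq:coercive}, $\|\varphi\|_X\le C\|\Lambda\varphi\|_X$. So $\Lambda\varphi\mapsto\langle g,\omega^2\varphi\rangle$ is a well-defined bounded functional on the range of $\Lambda$, and the Riesz theorem gives (i). For (ii), repeat the argument with the weight $e^{-t}$ and the unweighted norm $\|u\|_{L^2}+\|\nabla_vu\|_{L^2}$. The term at $t=0$ in the analogue of \eqref{eq:coercive} controls the pairing with $\fin$.

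For uniqueness, let $u\in X$ have zero source and datum. Extended by zero to $t<0$, it is a weak solution, so it is $C^1$ and specular. We may therefore test with $\theta(t)\chi(|v|/R)^2\omega^2u$, where $\theta\ge0$ is nonincreasing and vanishes near $T$. The computation above gives
\[
\int_D\theta\,\chi(|v|/R)^2\omega^2\langle v\rangle^2u^2\le CR^{-1}\|u\|_X^2 .
\]
Letting $R\to\infty$, we obtain $u=0$.
\end{proof}

By uniqueness, the solutions in (ii) for different values of $T$ agree. For $g=0$ they define the solution on $(0,\infty)$ that appears in Theorems \ref{thm2} and \ref{thm3}.

\subsection{Analyticity in time}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $t_0>0$ and let $T=2t_0$. Choose a smooth function $\eta(t)$ with $\eta=0$ near $0$ and $\eta=1$ for $t\ge t_0/2$. For small $\zeta\in\mathbb C$, put
\[
\lambda(t)=1+\zeta\eta'(t),\qquad\mathcal K_\zeta u=(\lambda^3-1)\Delta_vu-\frac{\lambda'}{\lambda}\,v\cdot\nabla_vu .
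\]

\textbf{Step 1: real $\zeta$.} Let
\[
f_\zeta(t,x,v)=f\Big(t+\zeta\eta(t),\,x,\,\frac v{\lambda(t)}\Big).
\]
This function is specular, because $\mathcal R_x$ is linear. It equals $f$ near $t=0$, and it lies in $X$ by Lemma \ref{lem:wp}(ii). The chain rule gives
\[
Yf_\zeta+\frac{\lambda'}{\lambda}\,v\cdot\nabla_vf_\zeta=\lambda\,(Yf)=\lambda\,(\Delta_vf)=\lambda^3\Delta_vf_\zeta,
\]
where $Yf$ and $\Delta_vf$ are evaluated at $(t+\zeta\eta,x,v/\lambda)$. So $f_\zeta$ solves $Lf_\zeta=\mathcal K_\zeta f_\zeta$ with datum $\fin$. By uniqueness,
\begin{equation}\label{eq:fixed}
f_\zeta=f+\cS\mathcal K_\zeta f_\zeta .
\end{equation}

\textbf{Step 2: complex $\zeta$.} We complexify $X$ and $X^*$. The operator $\mathcal K_\zeta:X\to X^*$ is holomorphic in $\zeta$ and has norm $O(|\zeta|)$. Here the factor $\langle v\rangle^{-1}$ in the definition of $X^*$ absorbs the growth of the drift. Hence, for small $|\zeta|$, equation \eqref{eq:fixed} has the unique solution $(I-\cS\mathcal K_\zeta)^{-1}f$, and this is a holomorphic extension of $\zeta\mapsto f_\zeta\in X$.

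For $t>t_0/2$ we have $\mathcal K_\zeta=0$. In this range, $f_\zeta$ is a weak solution of $Lf_\zeta=0$ for all small complex $\zeta$, and $f_\zeta=f(\cdot+\zeta,\cdot,\cdot)$ for real $\zeta$.

\textbf{Step 3: conclusion.} Consider the value at a point of a solution, of one of its terms $f_k$, or of its coefficient $\tau$. By Proposition \ref{prop:tang} and \eqref{eq:est}, each of these is a linear functional on the solutions of $Lf=0$ that is continuous in $L^2_\loc$. Applying it to $f_\zeta$ at time $t_0$, we see that $f$, $f_k$ and $\tau$ are analytic in $t$ near $t_0$.

Fix $(x,v)$ with $s=(t,x,v)\in\gamma_0$. The condition $f_k(s,\cdot)\in P_k$ amounts to the vanishing of a family of finite linear combinations of values of $f_k(s,\cdot)$. So, if it holds for $t$ in an interval, it holds for all $t>0$. By the proof of Theorem \ref{thm1}(i), the regularity of $f$ on $I\times W$ is therefore independent of $I$.

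Finally, if $f(t_1,\cdot,\cdot)\equiv0$, then $f=0$ for $t>t_1$ by uniqueness. By analyticity $f=0$ for all $t>0$, and the weak formulation gives $\fin=0$.
\end{proof}

\subsection{Curvature creates singularities}

We write $\tau[u]$ for the coefficient $\tau$ of a solution $u$.

\begin{proposition}\label{prop:nonzero}
Let $x_0\in\partial\Omega$ and $v_0\cdot n_{x_0}=0$, and assume that $D^2d(x_0)(v_0,v_0)\ne0$. Then there is $\fin\in L^2(\Omega\times\R^n)$ whose solution $f$ of $Lf=0$ satisfies $\tau[f](t,x_0,v_0)\ne0$ for some $t>0$.
\end{proposition}

\begin{proof}
Let $T=2$ and $s_0=(1,x_0,v_0)$. Let $\eta(s)$ be a cutoff with small support and $\eta(s_0)=1$. The function
\[
F_4=\eta(s)(w^4+12yw)
\]
is specular and satisfies $L_0F_4=0$. Lemma \ref{lem:borel} gives a compactly supported solution $F$ of $LF=h$ whose expansion begins with $F_4$, where $h\in C_c^\infty$ vanishes to infinite order on $\gamma_0$. The next term solves
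\[
L_0F_5=-\kappa\,\partial_wF_4=-\kappa\eta\,(4w^3+12y).
\]
By Lemma \ref{lem:poly}(iii),
\[
\tau[F](s_0)=-10\,\kappa(s_0)\ne0 .
\]

It remains to remove the source near $t=1$. For $\eps,\sigma>0$, let
\[
h'=\chi(\rho/\eps)\,h,\qquad h''=\chi\big((t-1)/\sigma\big)\,(h-h').
\]
Let $u'$ and $u''$ be the solutions from Lemma \ref{lem:wp}(ii) with these sources and zero datum. As $\eps\to0$, we have $h'\to0$ in every $C^M$, because $h$ vanishes to infinite order on $\gamma_0$. By Lemma \ref{lem:wp}(ii) and \eqref{eq:est}, we can fix $\eps$ such that $|\tau[u'](s_0)|<|\kappa(s_0)|$.

The function $h''$ vanishes in a neighborhood of $s_0$ that does not depend on $\sigma$, and $h''\to0$ in $L^2$ as $\sigma\to0$. By the same two estimates, we can fix $\sigma$ such that $|\tau[u''](s_0)|<|\kappa(s_0)|$.

Now $f=F-u'-u''$ satisfies $\tau[f](s_0)\ne0$, and $Lf=0$ for $|t-1|<\sigma$. Choose $t_1\in(1-\sigma,1)$ with $f(t_1,\cdot,\cdot)\in L^2$. By uniqueness, on $(t_1,1+\sigma)$ the function $f$ is the solution with this datum at time $t_1$. A translation in time finishes the proof.
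\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Near a point of $\partial\Omega\setminus\Sigma$, the boundary is a piece of a hyperplane. There the mirror extension of $f$ solves $L\bar f=0$, so it is smooth. Together with Proposition \ref{prop:tang}, this shows that $f$ is smooth outside $\gamma_\Sigma$.

For $x\in\partial\Omega$ and $v\cdot n_x=0$, let
\[
\mathcal N(x,v)=\{\fin\in L^2(\Omega\times\R^n):\tau[f](t,x,v)=0\text{ for all }t>0\}.
\]
By Lemma \ref{lem:wp}(ii) and \eqref{eq:est}, this is a closed subspace. By Proposition \ref{prop:nonzero}, it is a proper subspace if $D^2d(x)(v,v)\ne0$.

(i) A nonzero quadratic form is nonzero on a dense set of vectors. So we can choose a sequence of tangent pairs $(x_j,v_j)$ with $D^2d(x_j)(v_j,v_j)\neq0$ that is dense in $\{(x,v):x\in\Sigma,\ v\cdot n_x=0\}$. By Baire's theorem, the complement of $\bigcup_j\mathcal N(x_j,v_j)$ is a dense $G_\delta$ set.

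Let $\fin$ belong to this complement. By Theorem \ref{thm3}, each function $t\mapsto\tau[f](t,x_j,v_j)$ has only isolated zeros. Hence $\{\tau[f]\ne0\}$ is dense in $\gamma_\Sigma$. By Lemma \ref{lem:slice}, $f$ is not $C^5_\ell$ at any point of this set.

(ii) By the proof of Theorem \ref{thm1}(i), we have $f\in C^5_\ell(I\times\overline\Omega\times\R^n)$ if and only if $\tau[f]=0$ for all $t\in I$. By Theorem \ref{thm3}, this is equivalent to $\tau[f]\equiv0$. So the set in question is the intersection of all the spaces $\mathcal N(x,v)$. It is a closed subspace, and it is proper because $\Sigma\ne\emptyset$.
\end{proof}

\end{document}
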